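\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Independent random walks and nonlinear spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}: 05C48, 05C81, 46B07, 46B85.}
\thanks{\textit{Key words}: expanders, Poincar\'e inequalities, unconditional bases, cotype, random walks.}

\begin{abstract}
Altschuler, Dodos, Tikhomirov and Tyros proved that long-range expanders satisfy a Poincar\'e inequality for maps into any normed space with an unconditional basis and cotype $q$, with a constant polynomial in $q$. Polavarapu obtained a linear bound for all spectral expanders, by routing the exits of a random walk with the max-flow min-cut theorem.

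We give a short and elementary proof of both results. We run independent random walks from a common vertex and take the expectation of one inequality between nonnegative numbers. The argument treats all exponents $p\geqslant 1$ at once. For a graph with normalized spectral gap $\delta$, and a space with a $K$-unconditional basis and cotype $q$ with constant $\C$, it bounds the $p$-th root of the Poincar\'e constant by $24K(p+q\ln(e\C))/\delta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Spectral gaps, and vector-valued Poincar\'e inequalities}

Throughout, $G$ is a simple $d$-regular graph on $[n]:=\{1,\dots,n\}$ with $d\geqslant 3$ and edge set $E_G$. We write $\lambda_2(G)$ for the second largest eigenvalue of its adjacency matrix $A_G$, and
\[ \delta=\delta(G):=1-\frac{\lambda_2(G)}{d}\in[0,2] \]
for its normalized spectral gap. The number $1/\delta$ is the best constant in the quadratic Poincar\'e inequality for real functions on $G$. Its analogue for other targets is defined as follows.

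\begin{definition}[Nonlinear spectral gap]
For a real normed space $X$ and $p\geqslant 1$, let $\gamma(G,\|\cdot\|_X^p)$ be the least $\gamma\in(0,\infty]$ for which all maps $f\colon[n]\to X$ obey
\begin{equation}\label{eq-poincare}
\frac1{n^2}\sum_{v,w\in[n]}\|f(v)-f(w)\|_X^p\leqslant\frac{\gamma}{|E_G|}\sum_{\{v,w\}\in E_G}\|f(v)-f(w)\|_X^p.
\end{equation}
\end{definition}

We want bounds on this quantity that depend neither on $n$ nor on the dimension of $X$. We shall impose two conditions on $X$.

\begin{definition}[Cotype and unconditionality]
Let $q\geqslant 2$ and $\C,K\geqslant 1$. The space $X$ has \emph{cotype $q$ with constant $\C$} if
\[ \sum_{i=1}^m\|x_i\|_X^q\leqslant \C^q\,\Exp\Big\|\sum_{i=1}^m r_ix_i\Big\|_X^q \]
for all $m$ and all $x_1,\dots,x_m\in X$, where $r_1,\dots,r_m$ are independent uniform signs. A basis of $X$ is \emph{$K$-unconditional} if changing the signs of the coefficients of a vector multiplies its norm by at most $K$.
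\end{definition}

Pisier \cite{Pi10} and Mendel--Naor \cite{MN14} asked whether finite cotype alone yields such bounds for expanders. The recent preprint \cite{FC26} announces a Banach space of finite cotype into which every separable metric space embeds coarsely, which would give a negative answer.

\subsubsection{Earlier work on unconditional spaces}

When $X$ also has an unconditional basis, the results of Odell--Schlumprecht \cite{OS94}, Ozawa \cite{Oz04} and Naor \cite{Na14} combine to give a bound that is super-exponential in $q$; see \cite[Appendix A]{ADTT24}. The first polynomial bound is due to Altschuler, Dodos, Tikhomirov and Tyros \cite[Theorem 1.6]{ADTT24}. It applies to graphs with their \emph{long-range expansion} property $\mathrm{Expan}(\alpha,\varepsilon,L)$, where $\alpha,\varepsilon\in(0,1]$ and $L\geqslant 1$. This property has two parts, and we only need the first:\footnote{We put distinct components at infinite distance, so that \eqref{eq-A} forces $G$ to be connected. In \cite{ADTT24} this distance is set to $n$. The conventions agree for connected graphs. Connectivity is used in the proof there, and it is necessary for $\gamma$ to be finite.}
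\begin{equation}\label{eq-A}
\big|\{v\in[n]\colon \dist_G(v,S)\leqslant\ell\}\big|\geqslant\min\Big\{\frac{3n}4,\,\alpha(d-1)^\ell|S|\Big\}
\quad\text{for all }\emptyset\neq S\subseteq[n],\ \ell\in\{1,2,\dots\}.
\end{equation}
Their theorem states that if $G$ has $\mathrm{Expan}(\alpha,\varepsilon,L)$, and $X$ is finite-dimensional with a $K$-unconditional basis and cotype $q$ with constant $\C$, then for all $p\geqslant 1$,
\begin{equation}\label{eq-ADTT}
\gamma(G,\|\cdot\|_X^p)\leqslant(p\Gamma)^p,\qquad\text{where }\ \Gamma:=2^{115}q^{10}\C^2K^3\,\frac{d^{25}L^8}{\alpha^{14}\varepsilon^{18}}.
\end{equation}
Polavarapu \cite[Theorem 1.1]{Po26} then showed that a spectral gap is enough, and that $\gamma(G,\|\cdot\|_X^p)^{1/p}=O(pq\C K/\delta)$. His proof is the shortest earlier one that we know of, and it is the closest to ours.

\subsection{Main results}

Our aim is to give a simpler proof of these theorems. The proof also improves the estimate: the product $pq$ becomes a sum, and $\C$ enters only through its logarithm.

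\begin{theorem}[Nonlinear spectral gap via independent walks]\label{thm-main}
Let $G$ be a $d$-regular graph with $\delta=\delta(G)>0$. Let $X$ be a finite-dimensional normed space with a $K$-unconditional basis and cotype $q$ with constant $\C$. Then for every $p\geqslant 1$,
\[ \gamma(G,\|\cdot\|_X^p)^{1/p}\leqslant\frac{24K\big(p+q\ln(e\C)\big)}{\delta}. \]
\end{theorem}

The main theorem of \cite{ADTT24} follows at once.

\begin{corollary}[Long-range expanders]\label{cor-lre}
Let $X$ be as in Theorem \ref{thm-main}, and let $G$ be a $d$-regular graph that satisfies \eqref{eq-A} for some $\alpha\in(0,1]$. Then for every $p\geqslant1$,
\[ \gamma(G,\|\cdot\|_X^p)^{1/p}\leqslant 2^{12}\,p\,q\,\C K\,\frac{d^2}{\alpha^2}. \]
In particular, \eqref{eq-ADTT} holds for every $d$-regular graph with property $\mathrm{Expan}(\alpha,\varepsilon,L)$.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{thm-main} uses only the Hahn--Banach theorem, the inequalities of H\"older and Minkowski, and the spectral theorem for symmetric matrices. Corollary \ref{cor-lre} uses, in addition, Cheeger's inequality.
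\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm-main}}

After subtracting medians and splitting into positive and negative parts, we may suppose that every coordinate of $f$ is nonnegative and vanishes on at least half of the vertices. Start $m$ independent walks of length $t$ from one random vertex $v$. For each walk, take the coordinatewise minimum of $f$ along it, and multiply this vector, coordinate by coordinate, by a norming functional of the value of $f$ at the endpoint. This produces $m$ nonnegative vectors $z_1,\dots,z_m$.

Suppose that $f$ changes little along edges. Then each $z_i$ has total mass close to the typical norm of $f$. The vectors $z_i$ barely overlap, since an overlap in a coordinate requires two independent walks to stay in the support of that coordinate. So they are essentially disjoint, and they split $f(v)$ into $m$ pieces whose norms are, on average, comparable to that of $f(v)$. Cotype forbids this once $m$ is exponentially large in $q$. The overlaps decay exponentially in $\delta t$, so walks of length about $(\ln m)/\delta$ suffice.

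\subsubsection{Comparison with the earlier proofs}

The arguments of \cite{ADTT24} and \cite{Po26} share five stages:
\begin{enumerate}
\item encoding $f$ by a $\{-1,0,1\}$-valued map into a larger normed space;
\item assigning vertices to edges with small congestion, by a greedy selection in \cite{ADTT24}, and by a boundary estimate and the max-flow min-cut theorem in \cite{Po26};
\item a cotype estimate for vectors with overlapping supports;
\item a summation over all distances or exit times;
\item Matou\v{s}ek's extrapolation \cite{Ma97} from $p=1$ to $p>1$.
\end{enumerate}
None of these stages is needed here. Their place is taken by the three estimates of Section \ref{sec4}.

We do keep several earlier ideas. Centering at coordinatewise medians comes from \cite{ADTT24}. The use, in this problem, of a walk killed on leaving the support of a coordinate is due to Polavarapu \cite{Po26}, and the renorming in Section \ref{sec3} is a special case of his Lemma 3.1. Independent samples are combined with cotype in \cite[Proposition 3.4]{ADTT24} and \cite[Lemma 3.2]{Po26}. Finally, multiplying a vector by its norming functional and taking square roots is how Odell and Schlumprecht \cite{OS94} pass from a lattice to Hilbert space. We need no continuity property of that map.

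\section{Background material}\label{sec2}

\subsection{Graph theoretic preliminaries}

Let $Q:=A_G/d$ be the transition matrix of the simple random walk on $G$. For $S\subseteq[n]$, let $Q_S$ be the matrix that agrees with $Q$ on $S\times S$ and vanishes elsewhere. If $w_0,\dots,w_t$ is the walk and $t\geqslant 1$, then for every $\varphi\in\R^n$,
\begin{equation}\label{eq-killed}
(Q_S^t\varphi)(v)=\Exp\big[\varphi(w_t)\,\mathbf{1}_{\{w_0,\dots,w_t\in S\}}\,\big|\,w_0=v\big].
\end{equation}
The following estimate is standard; see \cite[Section 3]{HLW06} or \cite[Lemma 2.1]{Po26}.

\begin{fact}\label{fact-killed}
If $|S|\leqslant n/2$, then $\|Q_S\varphi\|_2\leqslant(1-\delta/2)\|\varphi\|_2$ for all $\varphi\in\R^n$.
\end{fact}

\begin{proof}
Put $\psi:=|\varphi|\mathbf{1}_S$. Splitting $\psi$ into its constant and mean-zero parts, and then applying Cauchy--Schwarz on $S$, we get
\[ |\langle Q_S\varphi,\varphi\rangle|\leqslant\langle Q\psi,\psi\rangle\leqslant(1-\delta)\|\psi\|_2^2+\frac{\delta}{n}\Big(\sum_{v\in S}\psi(v)\Big)^2\leqslant\Big(1-\frac\delta2\Big)\|\varphi\|_2^2. \]
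Since $Q_S$ is symmetric, this bounds its operator norm.
\end{proof}

\subsection{Banach space theoretic preliminaries}

Inequalities, absolute values, and positive and negative parts of vectors in $\R^k$ are understood coordinatewise. For $J\subseteq[k]$, $P_J$ denotes the coordinate projection onto $J$. The parts of a partition may be empty.

A norm $\|\cdot\|$ on $\R^k$ is \emph{$1$-unconditional} if it is invariant under changes of signs of coordinates. By convexity, it then satisfies $\|x\|\leqslant\|y\|$ whenever $|x|\leqslant|y|$. Moreover, every $x\in\R^k_+$ has a nonnegative norming functional: if $x^*$ has dual norm one and $\langle x^*,x\rangle=\|x\|$, then $|x^*|$ has the same two properties.

\section{Partitions, and reductions}\label{sec3}

Cotype enters only through condition \eqref{eq-partition} below. It says that when a vector is cut into $m$ disjoint pieces, the average piece is substantially shorter than the whole.

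\begin{theorem}[Poincar\'e inequality for nonnegative maps]\label{thm-core}
Let $G$ be a $d$-regular graph on $[n]$ with $\delta=\delta(G)>0$, let $p\geqslant 1$, and let $m\geqslant 2$ be an integer. Let $\|\cdot\|$ be a $1$-unconditional norm on $\R^k$ such that
\begin{equation}\label{eq-partition}
\Big(\frac1m\sum_{i=1}^m\|P_{J_i}x\|^p\Big)^{1/p}\leqslant\frac{\|x\|}4\quad\text{for all $x\in\R^k$ and all partitions $J_1,\dots,J_m$ of $[k]$}.
\end{equation}
Set $t:=\lceil\ln(2m)/\delta\rceil$. If each coordinate of $f\colon[n]\to\R_+^k$ is nonzero on at most $n/2$ vertices, then
\[ \Big(\frac1n\sum_{v\in[n]}\|f(v)\|^p\Big)^{1/p}\leqslant 2t\,\Big(\frac1{|E_G|}\sum_{\{v,w\}\in E_G}\|f(v)-f(w)\|^p\Big)^{1/p}. \]
\end{theorem}

We postpone the proof to Section \ref{sec4}, and first deduce the main result.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Use the basis to identify $X$ with $\R^k$, and set
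\[ \|x\|:=\max\big\{\|y\|_X\colon |y|=|x|\big\}. \]
This is a $1$-unconditional norm, and $\|x\|_X\leqslant\|x\|\leqslant K\|x\|_X$.

To check \eqref{eq-partition}, fix $x$ and a partition $J_1,\dots,J_m$. Choosing signs separately on each part, we find $y$ with $|y|=|x|$ and $\|P_{J_i}y\|_X=\|P_{J_i}x\|$ for all $i$. By cotype,
\[ \sum_{i=1}^m\|P_{J_i}x\|^q\leqslant\C^q\,\Exp\Big\|\sum_{i=1}^m r_iP_{J_i}y\Big\|_X^q\leqslant\C^q\|x\|^q. \]
Let $s:=\max\{p,q\}$. Since $\|P_{J_i}x\|\leqslant\|x\|$, it follows that
\[ \Big(\frac1m\sum_{i=1}^m\|P_{J_i}x\|^p\Big)^{1/p}\leqslant\Big(\frac1m\sum_{i=1}^m\|P_{J_i}x\|^s\Big)^{1/s}\leqslant\Big(\frac{\C^q}m\Big)^{1/s}\|x\|. \]
So \eqref{eq-partition} holds with $m:=\lceil4^s\C^q\rceil$. For this choice $2m\leqslant4^{s+1}\C^q\leqslant 4^{p+q}\C^q$, and hence
\begin{equation}\label{eq-t}
\delta t\leqslant\ln(2m)+2\leqslant3\big(p+q\ln(e\C)\big).
\end{equation}

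Now let $f\colon[n]\to X$. Inequality \eqref{eq-poincare} is unchanged by translations, so we may assume that $0$ is a median of each coordinate of $f$. Then Theorem \ref{thm-core} applies to both $f^+$ and $f^-$, and $|f^\pm(v)-f^\pm(w)|\leqslant|f(v)-f(w)|$ for all $v,w$. By Minkowski's inequality,
\begin{align*}
\Big(\frac1{n^2}\sum_{v,w\in[n]}\|f(v)-f(w)\|_X^p\Big)^{1/p}
&\leqslant2\Big(\frac1n\sum_{v\in[n]}\|f^+(v)\|^p\Big)^{1/p}+2\Big(\frac1n\sum_{v\in[n]}\|f^-(v)\|^p\Big)^{1/p}\\
&\leqslant8tK\Big(\frac1{|E_G|}\sum_{\{v,w\}\in E_G}\|f(v)-f(w)\|_X^p\Big)^{1/p}.
\end{align*}
Together with \eqref{eq-t}, this proves the theorem.
\end{proof}

\section{Proof of Theorem \ref*{thm-core}}\label{sec4}

Set
\[ a^p:=\frac1n\sum_{v\in[n]}\|f(v)\|^p\qquad\text{and}\qquad b^p:=\frac1{|E_G|}\sum_{\{v,w\}\in E_G}\|f(v)-f(w)\|^p. \]
We have to show that $a\leqslant2tb$, and we may assume that $a>0$. For each $u\in[n]$, rescale a nonnegative norming functional of $f(u)$ to obtain $g(u)\in\R_+^k$ with
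\begin{equation}\label{eq-g}
\langle g(u),f(u)\rangle=\|f(u)\|^p\qquad\text{and}\qquad\langle g(u),x\rangle\leqslant\|f(u)\|^{p-1}\|x\|\ \text{ for all }x\in\R^k.
\end{equation}
(When $p=1$, we read $\|f(u)\|^{p-1}$ as $1$.)

\subsection{The walks}

Choose $v\in[n]$ uniformly at random. Given $v$, run $m$ independent simple random walks of length $t$ from $v$. Denote the $i$-th walk by $v=w^i_0,w^i_1,\dots,w^i_t=:u_i$. Since $G$ is regular, each $u_i$ is a uniform vertex and each step of each walk crosses a uniform edge. For $i\in[m]$ and $j\in[k]$, define
\[ y_{ij}:=\min_{0\leqslant\tau\leqslant t}f(w^i_\tau)_j\qquad\text{and}\qquad z_{ij}:=g(u_i)_j\,y_{ij}\geqslant 0. \]
In any list of nonnegative numbers, each term is at most the geometric mean of itself and a largest term. Therefore, for every $j\in[k]$,
\begin{equation}\label{eq-key}
\sum_{i=1}^m z_{ij}\leqslant\max_{i\in[m]}z_{ij}+\sum_{1\leqslant i<i'\leqslant m}\sqrt{z_{ij}z_{i'j}}.
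\end{equation}
We shall sum \eqref{eq-key} over $j$ and estimate the expectations of its three terms.

\subsection{Three estimates}

\subsubsection*{The sum}
For all $i$ and $j$ we have $f(u_i)_j-y_{ij}\leqslant\sum_{\tau=1}^t|f(w^i_\tau)_j-f(w^i_{\tau-1})_j|$. Multiplying by $g(u_i)_j\geqslant 0$, summing over $j$ and using \eqref{eq-g}, we get
\[ \|f(u_i)\|^p-\sum_{j=1}^kz_{ij}\leqslant\sum_{\tau=1}^t\|f(u_i)\|^{p-1}\,\|f(w^i_\tau)-f(w^i_{\tau-1})\|. \]
Hence, by H\"older's inequality, for each $i\in[m]$,
\begin{equation}\label{eq-1}
\Exp\sum_{j=1}^kz_{ij}\geqslant a^p-t\,a^{p-1}b.
\end{equation}

\subsubsection*{The maximum}
Let $J_i$ be the set of those $j$ for which $i$ is the first index maximizing $z_{ij}$. Then $J_1,\dots,J_m$ is a random partition of $[k]$. Every walk starts at $v$, so $y_{ij}\leqslant f(v)_j$, and \eqref{eq-g} gives
\[ \sum_{j=1}^k\max_{i\in[m]}z_{ij}=\sum_{i=1}^m\sum_{j\in J_i}z_{ij}\leqslant\sum_{i=1}^m\big\langle g(u_i),P_{J_i}f(v)\big\rangle\leqslant\sum_{i=1}^m\|f(u_i)\|^{p-1}\,\|P_{J_i}f(v)\|. \]
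Apply H\"older's inequality, and then apply \eqref{eq-partition} at each point of the probability space. This yields
\begin{equation}\label{eq-2}
\Exp\sum_{j=1}^k\max_{i\in[m]}z_{ij}\leqslant m\,a^{p-1}\Big(\Exp\,\frac1m\sum_{i=1}^m\|P_{J_i}f(v)\|^p\Big)^{1/p}\leqslant\frac m4\,a^p.
\end{equation}

\subsubsection*{The overlaps}
Fix $j$, and put $S:=\{u\in[n]\colon f(u)_j>0\}$ and $\varphi(u):=\sqrt{g(u)_jf(u)_j}$. By assumption $|S|\leqslant n/2$. We always have $\sqrt{z_{ij}}\leqslant\varphi(u_i)$, and $z_{ij}=0$ unless the $i$-th walk lies entirely in $S$. By \eqref{eq-killed}, this means that $\Exp[\sqrt{z_{ij}}\mid v]\leqslant(Q_S^t\varphi)(v)$. For $i\neq i'$ the walks are independent given $v$, so Fact \ref{fact-killed} gives
\[ \Exp\sqrt{z_{ij}z_{i'j}}\leqslant\frac1n\|Q_S^t\varphi\|_2^2\leqslant\frac{e^{-\delta t}}n\sum_{u\in[n]}g(u)_jf(u)_j. \]
Summing over $j$, and using \eqref{eq-g} and $e^{-\delta t}\leqslant1/(2m)$, we obtain
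\begin{equation}\label{eq-3}
\Exp\sum_{j=1}^k\sqrt{z_{ij}z_{i'j}}\leqslant\frac{a^p}{2m}\qquad\text{for all }i\neq i'.
\end{equation}

\subsection{Conclusion}

By \eqref{eq-key}--\eqref{eq-3},
\[ m\,(a^p-t\,a^{p-1}b)\leqslant\frac m4\,a^p+\binom m2\frac{a^p}{2m}\leqslant\frac m2\,a^p. \]
Dividing by $ma^{p-1}$ gives $a\leqslant2tb$. \qed

\section{Long-range expanders: proof of Corollary \ref*{cor-lre}}\label{sec5}

It remains to check that \eqref{eq-A} forces a spectral gap. This was observed by Altschuler \cite[Section 1]{Al26}, and we repeat his argument with explicit constants. Let $e(S)$ denote the number of edges between $S$ and its complement. Cheeger's inequality \cite[Theorem 2.4]{HLW06} states that
\begin{equation}\label{eq-cheeger}
h(G):=\min_{0<|S|\leqslant n/2}\frac{e(S)}{|S|}\leqslant\sqrt{2d\big(d-\lambda_2(G)\big)}=d\sqrt{2\delta}.
\end{equation}

Let $\ell$ be the least positive integer with $\alpha(d-1)^\ell\geqslant3/2$. Since $\alpha\leqslant 1$, we have $(d-1)^{\ell-1}\leqslant3/(2\alpha)$. If $0<|S|\leqslant n/2$, then by \eqref{eq-A} at least $|S|/2$ vertices outside $S$ lie within distance $\ell$ of $S$. A shortest path from $S$ to such a vertex begins with an edge leaving $S$ and never backtracks. Hence
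\[ \frac{|S|}2\leqslant e(S)\sum_{i=0}^{\ell-1}(d-1)^i\leqslant2(d-1)^{\ell-1}e(S)\leqslant\frac3\alpha\,e(S). \]
Thus $h(G)\geqslant\alpha/6$, and \eqref{eq-cheeger} gives $\delta\geqslant\alpha^2/(72d^2)$. Since $p+q\ln(e\C)\leqslant2pq\C$ and $24\cdot72\cdot2\leqslant2^{12}$, Theorem \ref{thm-main} yields
\[ \gamma(G,\|\cdot\|_X^p)^{1/p}\leqslant2^{12}\,p\,q\,\C K\,\frac{d^2}{\alpha^2}. \]
The right-hand side is at most $p\Gamma$ for all $\varepsilon\in(0,1]$ and $L\geqslant1$, which proves \eqref{eq-ADTT}. \qed

\section{Remarks}

\subsection{Optimality of the estimate}

For expanders of fixed degree, both terms of $p+q\ln(e\C)$ are needed. Indeed, the average distance in a connected $d$-regular graph on $[n]$ is at least $c\ln n$, where $c=c(d)>0$.

First take $X=\R$, $p=\ln n$, and $f(v)=\dist_G(v,v_0)$, where $v_0$ is an endpoint of a diameter. Keeping only the largest term on the left of \eqref{eq-poincare} gives $\gamma(G,|\cdot|^p)^{1/p}\geqslant n^{-2/p}c\ln n=ce^{-2}p$.

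Next take $X=\ell_\infty^n$ and $2\leqslant q\leqslant\ln n$. This space has cotype $q$ with constant $\C=n^{1/q}\geqslant e$, because
\[ \sum_i\|x_i\|_\infty^q\leqslant\sum_{j=1}^n\Big(\sum_ix_{ij}^2\Big)^{q/2}\leqslant\sum_{j=1}^n\Exp\Big|\sum_ir_ix_{ij}\Big|^q\leqslant n\,\Exp\Big\|\sum_ir_ix_i\Big\|_\infty^q. \]
The isometric embedding $v\mapsto(\dist_G(v,w))_{w\in[n]}$ gives $\gamma(G,\|\cdot\|_X^p)^{1/p}\geqslant c\ln n\geqslant\frac c2\,q\ln(e\C)$ for all $p\geqslant 1$.

When the degree is allowed to grow, the factor $1/\delta$ cannot be improved either; see \cite[Proposition 5.1]{Po26}.

\subsection{Infinite-dimensional targets}

Theorem \ref{thm-main} holds with the same constant for Banach spaces with a $K$-unconditional Schauder basis and cotype $q$ with constant $\C$. To see this, apply it to the partial sums of the expansions of $f(1),\dots,f(n)$ and pass to the limit. It extends to Banach lattices of finite cotype by the reduction in \cite[Remark 1.9]{ADTT24}.

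\end{document}
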